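\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\nat{\mathbb{N}}
\newcommand\dc{\mathop{\downarrow}\nolimits}
\newcommand\upc{\mathop{\uparrow}\nolimits}
\newcommand\eqdef{\mathrel{\buildrel \text{def}\over=}}
\newcommand\diff{\smallsetminus}
\newcommand\rsob{\operatorname{rsob}}
\newcommand\rk{\operatorname{rk}}
\newcommand\Hoare{\mathcal H}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\newcommand\cG{\mathcal G}

\begin{document}

\title[The pattern topology and exact statures]{Transfinite Words over
Noetherian Spaces: the Pattern Topology and Exact Statures}
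\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transfinite words over a Noetherian space are Noetherian in the pattern
topology, a new refinement of the regular subword topology of
Goubault-Larrecq, Halfon and Lopez. On second-countable alphabets, it is
the finest functorial Noetherian topology compatible with deleting
letters. We also answer the two questions of those authors. The subword
preordering is the specialization preordering of a Noetherian refinement
if and only if it is well-founded, and we give the exact stature and
sobrification rank of the regular subword topology.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ordinal-indexed words over a well-quasi-order (wqo) form a wqo under the
subword preordering $\leq_*$, as long as each word has only finitely many
distinct letters. This is a theorem of Nash-Williams \cite{NW65}, and the
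restriction is needed \cite{Rado}. It disappears if one works with
Noetherian spaces instead. Extending the case of length $\omega$
\cite{GL:I}, Goubault-Larrecq, Halfon and Lopez proved that the set
$X^{<\alpha}$ of all words of length less than $\alpha$ over a Noetherian
space $X$ is Noetherian in their regular subword topology
\cite[Theorem~9.3]{GHL}. Lopez \cite{Lopez} later proved the same for an
inductively defined topology that contains it. Both topologies forget much
of $\leq_*$, even over two letters, so neither theorem contains that of
Nash-Williams.

We show that $X^{<\alpha}$ is Noetherian in a finer topology, which we
call the pattern topology. This is a common generalization of the theorems
of \cite{NW65}, \cite{GHL} and \cite{Lopez}, and we obtain it by a
reduction to the first one. The result is optimal: over second-countable
alphabets, every functorial Noetherian topology whose closed sets are
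stable under deleting letters is coarser than the pattern topology.

We also answer the two questions with which \cite{GHL} ends. The first
asks for a natural Noetherian refinement of the regular subword topology
with $\leq_*$ as specialization preordering. We show that a Noetherian
refinement with that preordering exists if and only if $\leq_*$ is
well-founded, and that it cannot be functorial in $X$ when
$\alpha>\omega^2$. The second asks for the stature and the reduced
sobrification rank of the regular subword topology, for which
\cite[Proposition~9.4]{GHL} gives upper bounds. We compute both. The case
of finite words is due to Goubault-Larrecq and Laboureix \cite{GLL}.

\paragraph{\emph{Outline.}}
Section~\ref{sec:prelim} fixes notation. We introduce the pattern topology
and prove it Noetherian in Section~\ref{sec:pattern}
(Theorem~\ref{thm:main}), compare it with the earlier topologies in
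Section~\ref{sec:compare}, and prove it optimal in Section~\ref{sec:opt}
(Theorem~\ref{thm:opt}). Section~\ref{sec:spec} deals with $\leq_*$
(Theorem~\ref{thm:spec}). We then return to the regular subword topology,
and compute its sobrification rank in Section~\ref{sec:rsob}
(Theorem~\ref{thm:rsob}) and its stature in Section~\ref{sec:stature}
(Theorem~\ref{thm:stature}).

\section{Preliminaries}
\label{sec:prelim}

\subsection{Topology.}

Our reference is \cite[Section~9.7]{GL:book}. We write $\leq$ for the
specialization preordering of a space, so that the closure of a point $x$
is $\dc x \eqdef \{y \mid y \leq x\}$. The \emph{upper topology} of a
preordering is generated by the complements of the sets $\dc x$, and its
\emph{Alexandroff topology} consists of all upwards-closed sets.

A space is \emph{Noetherian} if and only if its open sets are compact, or
equivalently its closed sets are well-founded under inclusion. Each closed
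set is then a finite union of irreducible closed sets. A finite product of
Noetherian spaces is Noetherian, and its closed sets are the finite unions
of products of irreducible closed sets.

Given a family $\mathcal B$ of open sets, a \emph{$\mathcal B$-bad
sequence} is a sequence $(y_n,U_n)_{n\in\nat}$ such that
$y_n \in U_n \in \mathcal B$, and $y_n \notin U_m$ for all $m<n$. The
following is a standard consequence of Alexander's subbase lemma.

\begin{fact}
\label{fact:bad}
A space with subbase $\mathcal B$ is Noetherian if and only if it has no
$\mathcal B$-bad sequence.
\end{fact}

Subsequences of $\mathcal B$-bad sequences are $\mathcal B$-bad. Hence the
topology generated by two Noetherian topologies is Noetherian.

In a preordered set, a sequence $(x_n)$ is \emph{bad} if and only if
$x_m \not\leq x_n$ for all $m<n$, and a wqo is a preordered set with no
infinite bad sequence. By Ramsey's theorem, every infinite sequence has an
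increasing subsequence or a bad one. The downwards-closed subsets of a wqo
are well-founded under inclusion.

We write $\rk$ for the rank function of a well-founded poset. A strictly
monotonic map $f$ between such posets cannot decrease ranks. If its domain
has a least element $\bot$, then by induction on $p$,
\begin{equation}
\label{eq:rank}
\rk f(p) \geq \rk f(\bot) + \rk p.
\end{equation}

Let $Y$ be Noetherian, and $\Hoare Y$ be its poset of closed subsets,
including $\emptyset$. The \emph{stature} $\|F\|$ of a closed set $F$ is
its rank in $\Hoare Y$. Every smaller ordinal is the stature of a closed
subset of $F$. The \emph{reduced sobrification rank} $\rsob C$ of an
irreducible closed set $C$ is its rank among irreducible closed sets. Both
notions come from \cite{GLL}, and depend only on the subspace $F$ or $C$.
We have
\begin{equation}
\label{eq:stature}
\|F \cup G\| \leq \|F\| \oplus \|G\|, \qquad
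\|Y \times Z\| = \|Y\| \otimes \|Z\|,
\end{equation}
where $\oplus$ and $\otimes$ are natural sum and natural product. The
inequality holds because $K \mapsto (K\cap F, K \cap G)$ is strictly
monotonic, and the equality is proved in \cite[Section~10]{GLL}. Taking
inverse images shows that a continuous image of $Y$ has stature at most
$\|Y\|$.

With the upper topology of inclusion, $\Hoare Y$ is itself Noetherian. Its
closed sets are the finite unions of sets
$\Box F \eqdef \{G \in \Hoare Y \mid G \subseteq F\}$.

\subsection{Ordinals.}

The ordinals below $\omega^\xi$ are closed under $\oplus$, and those below
$\omega^{\omega^\xi}$ are closed under $\otimes$. An ordinal $\zeta$ is
\emph{critical} if and only if $\omega^\zeta=\zeta$. We let
$\xi^\circ \eqdef \xi+1$ if $\xi$ is a critical ordinal plus a natural
number, and $\xi^\circ \eqdef \xi$ otherwise. This operation is strictly
monotonic, and $\xi<\omega^{\xi^\circ}$
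\cite[Lemmata~12.3 and~12.4]{GLL}.

For $\xi \geq 1$, let $\xi^-$ be the ordinal such that $1+\xi^-=\xi$. It
is $\xi-1$ if $\xi$ is finite, and $\xi$ otherwise. For
$\sigma,\beta\geq 1$, let
\[
\sigma \boxplus \beta \eqdef 1+(\sigma^- \oplus \beta^-).
\]
By the inductive definition of $\oplus$, this is the least non-zero
ordinal strictly above all $\sigma' \boxplus \beta$ with
$1\leq\sigma'<\sigma$ and all $\sigma \boxplus \delta$ with
$1\leq\delta<\beta$.

\subsection{Transfinite words.}

A \emph{word} over $X$ is a map $w$ from an ordinal $|w|$ to $X$, and
$\epsilon$ is the empty word. The words of length less than $\alpha$ form
the set $X^{<\alpha}$. We let $X^{\leq\alpha} \eqdef X^{<\alpha+1}$ and
$X^? \eqdef X^{\leq 1}$. Juxtaposition denotes concatenation, of words or
of sets of words. Given a preordering $\sqsubseteq$ on $X$, we write
$w \sqsubseteq_* w'$ if and only if there is a strictly increasing
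$h \colon |w| \to |w'|$ such that $w(i) \sqsubseteq w'(h(i))$ for every
$i$. A word $u\neq\epsilon$ is \emph{indecomposable} if and only if
$u \sqsubseteq_* v$ for each of its non-empty suffixes $v$.

\begin{fact}
\label{fact:NW}
Let $(Q,\sqsubseteq)$ be a preordered set and $\alpha$ be an ordinal.
\begin{enumerate}
\item If $Q$ is wqo, then the words of $Q^{<\alpha}$ with finite image are
wqo under $\sqsubseteq_*$ \cite{NW65}. For $\alpha=\omega$, this is
Higman's lemma.
\item If every word of countable length over $Q$ is a finite concatenation
of indecomposable words, then $Q$ is a better-quasi-order \cite{Pouzet},
and therefore all of $Q^{<\alpha}$ is wqo \cite{NW68}.
\end{enumerate}
\end{fact}

When $X$ is a space, the \emph{regular subword topology} on $X^{<\alpha}$
has the sets $F_1^{<\alpha_1}\cdots F_n^{<\alpha_n} \cap X^{<\alpha}$,
with each $F_j$ closed in $X$, as subbasic closed sets
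\cite[Definition~3.1]{GHL}. Its closed sets are downwards-closed under
$\leq_*$.

\section{The pattern topology}
\label{sec:pattern}

The usual topology on the set $X^*$ of finite words is generated by the
sets $X^*U_1X^*\cdots U_nX^*$, with each $U_j$ open
\cite[Definition~9.7.26]{GL:book}. We let the list of open sets be
transfinite.

\begin{definition}[Pattern topology]
A \emph{pattern} on a space $X$ is a word $W$ with finite image whose
letters are open subsets of $X$. Let $[W]$ be the set of those
$w \in X^{<\alpha}$ for which there is a strictly increasing
$h \colon |W| \to |w|$ such that $w(h(i)) \in W(i)$ for every $i$. The
\emph{pattern topology} on $X^{<\alpha}$ is generated by the sets $[W]$.
\end{definition}

Only the pattern is required to have finite image, not the word $w$.

For a finite set $S$ of open subsets of $X$, let $x \leq^S y$ mean that
every member of $S$ that contains $x$ contains $y$. This preordering has
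finitely many equivalence classes. The set
$\upc^S x \eqdef \{y \mid x \leq^S y\}$ is a finite intersection of open
sets, hence is open. Similarly, let
$\upc^S w \eqdef \{w' \in X^{<\alpha} \mid w \leq^S_* w'\}$.

\begin{lemma}
\label{lemma:base}
If $S$ contains all the letters of a pattern $W$, then $[W]$ is
upwards-closed under $\leq^S_*$. As $S$ varies, the sets $\upc^S w$ form a
base of open neighborhoods of $w$ in the pattern topology.
\end{lemma}
\begin{proof}
The first claim is by composition of strictly increasing maps. The word
$W \colon i \mapsto \upc^S w(i)$ has finite image, so $\upc^S w = [W]$ is
open. If $w \in [W_1] \cap \cdots \cap [W_k]$, and $S$ is the set of all
letters of $W_1, \ldots, W_k$, then $\upc^S w$ is included in that
intersection by the first claim.
\end{proof}

A Noetherian space can be very far from being wqo. However, any chain of
its finite approximations assembles into a single wqo.

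\begin{lemma}
\label{lemma:wqo}
Let $X$ be Noetherian, and $S_0 \subseteq S_1 \subseteq \cdots$ be finite
sets of open subsets of $X$. Let $(m,x) \sqsubseteq (n,y)$ if and only if
$m \leq n$ and $x \leq^{S_m} y$. Then $(\nat\times X, \sqsubseteq)$ is a
wqo.
\end{lemma}
\begin{proof}
The relation is reflexive. It is transitive because $y \leq^{S_n} z$
implies $y \leq^{S_m} z$ when $m\leq n$. Let $(n_k,x_k)_{k\in\nat}$ be any
sequence. Passing to a subsequence, we may assume that
$n_0 \leq n_1 \leq \cdots$. Each set $U_k \eqdef \upc^{S_{n_k}} x_k$ is an
open neighborhood of $x_k$. By Fact~\ref{fact:bad}, $x_l \in U_k$ for some
$k<l$, and then $(n_k,x_k) \sqsubseteq (n_l,x_l)$.
\end{proof}

\begin{thm}
\label{thm:main}
For every Noetherian space $X$ and every ordinal $\alpha$, the pattern
topology on $X^{<\alpha}$ is Noetherian.
\end{thm}
\begin{proof}
Otherwise, Fact~\ref{fact:bad} gives us words $w_n$ and patterns $W_n$
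such that $w_n \in [W_n]$, and $w_n \notin [W_m]$ for all $m<n$. Let $S_n$
be the finite set of letters of $W_0, \ldots, W_n$, and let $Q$ be the
poset of equivalence classes of the wqo of Lemma~\ref{lemma:wqo}.

Let $\widehat w_n$ be the word over $Q$ whose letter at position $i<|w_n|$
is the class of $(n,w_n(i))$. Its image is finite, since $\leq^{S_n}$ has
finitely many classes. By Fact~\ref{fact:NW}~(1),
$\widehat w_m \sqsubseteq_* \widehat w_n$ for some $m<n$. This means that
$w_m \leq^{S_m}_* w_n$. By Lemma~\ref{lemma:base}, $w_n \in [W_m]$, a
contradiction.
\end{proof}

\begin{corollary}
\label{corl:pattern}
Let $X$ be Noetherian, and give $X^{<\alpha}$ the pattern topology.
\begin{enumerate}
\item A set is open if and only if it is a finite union of sets $[W]$, if
and only if it is upwards-closed under $\leq^S_*$ for some finite $S$.
\item A closed set is irreducible if and only if it is directed under
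$\leq^S_*$ for every finite $S$.
\item The closure of $w'$ consists of the words $w$ such that
$w \leq^S_* w'$ for every finite $S$. When $w'$ has finite image, that
condition is equivalent to $w \leq_* w'$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) An open set is a union of sets $\upc^S w$, each of the form $[W]$, and
finitely many suffice by compactness. The other implications follow from
Lemma~\ref{lemma:base}.

(2) A non-empty closed set $K$ is irreducible if and only if any two open
sets that meet $K$ have a common point in $K$. By Lemma~\ref{lemma:base},
it suffices to test this on $\upc^S u$ and $\upc^S v$ with $u,v \in K$.

(3) The first part is by Lemma~\ref{lemma:base}. For the second,
$w \leq_* w'$ implies $w \leq_*^S w'$ for every $S$. The converse is
obtained by letting $S$ consist of the sets $X \diff \dc y$, where $y$
ranges over the letters of $w'$.
\end{proof}

\section{Comparison with earlier topologies}
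\label{sec:compare}

Let $X$ be a wqo with its Alexandroff topology. If $w$ has finite image,
then its upward closure under $\leq_*$ is $[W]$, where $W(i)$ is the
upward closure of $w(i)$. On words with finite image, the pattern topology
is therefore the Alexandroff topology of $\leq_*$, and
Theorem~\ref{thm:main} specializes to Fact~\ref{fact:NW}~(1). We now check
that it strengthens the Noetherianity theorems of \cite{GHL} and
\cite{Lopez}.

\begin{proposition}
\label{prop:finer}
For every Noetherian space $X$, the pattern topology on $X^{<\alpha}$ is
finer than the regular subword topology. It is strictly finer if
$\alpha>\omega^2$ and $X$ has an open subset $U \neq \emptyset, X$.
\end{proposition}
\begin{proof}
The set $F_1^{<\alpha_1}\cdots F_n^{<\alpha_n}$ is downwards-closed under
$\leq^S_*$, where $S \eqdef \{X\diff F_1, \ldots, X \diff F_n\}$. Indeed,
if $w \leq^S_* w'_1\cdots w'_n$ with $w'_j \in F_j^{<\alpha_j}$, then
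$w=w_1\cdots w_n$ with $w_j \leq^S_* w'_j$, so $|w_j| \leq |w'_j|$ and the
letters of $w_j$ are in $F_j$.

Let $a \in U$ and $b \notin U$. In the regular subword topology,
$a^{\omega^2}$ lies in the closure of $(ab^\omega)^\omega$
\cite[Example~10.11]{GHL}. If $W$ is the constant pattern of length
$\omega^2$ with letter $U$, then $[W]$ contains the first word and not the
second.
\end{proof}

Let $w_{>\gamma}$ be the suffix of $w$ formed by the positions above
$\gamma$, and let $\beta \triangleright \cU$ be the set of words
$w\in X^{<\alpha}$ such that $w_{>\gamma} \in \cU$ for every
$\gamma<\beta$. Lopez's topology $\mathcal L$ \cite[Section~4]{Lopez} is
the least one that contains $[W]$ for each one-letter pattern $W$, and
that contains the upward closures of $\cU\cV \cap X^{<\alpha}$ and of the
sets $\beta \triangleright \cU$ whenever it contains $\cU$ and $\cV$.

\begin{proposition}
For every Noetherian space $X$, the pattern topology is finer than
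$\mathcal L$. It is strictly finer if $\alpha>\omega^2$ and $X$ is the
discrete space $\{a,b\}$.
\end{proposition}
\begin{proof}
If $\cU$ and $\cV$ are upwards-closed under $\leq^S_*$, then so is
$\cU\cV \cap X^{<\alpha}$. So is $\beta\triangleright\cU$, because every
strictly increasing map of ordinals satisfies $h(i)\geq i$. The first
claim follows by Corollary~\ref{corl:pattern}~(1).

For the second, let $z \eqdef (ab^\omega)^\omega$, an indecomposable word.
Let $\mathcal T$ consist of the $\leq_*$-upwards-closed sets that contain
$z$ if they meet $X^{\leq\omega^2}$, and contain a proper prefix of $z$ if
they meet $X^{<\omega^2}$. This is a topology, and it contains $[W]$ for
each one-letter pattern $W$. Let $\cU,\cV \in \mathcal T$.

If $\epsilon\in\cV$, then $\cU\cV \cap X^{<\alpha}=\cU$. Otherwise, let
$u\in\cU$ and $v \in \cV$ with $|uv|\leq\omega^2$. Then $|u|<\omega^2$, so
$\cU$ contains a proper prefix $p$ of $z$. Also, $\cV$ contains a prefix
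$q$ of $z$, which can be taken proper if $|uv|<\omega^2$. Now $pq$ embeds
into $z$, and into a proper prefix of $z$ if $q$ is proper. Hence
$\cU\cV \cap X^{<\alpha} \in \mathcal T$.

If $\epsilon \in \cU$ or $\beta=0$, then
$\beta\triangleright\cU = X^{<\alpha}$. Otherwise, let
$w \in \beta\triangleright\cU$ with $|w| \leq \omega^2$. Then
$\beta\leq|w|$ and $w \in \cU$, so $z \in \cU$, and
$z \in \beta\triangleright\cU$ by indecomposability. If $|w|<\omega^2$,
then $\cU$ contains a proper prefix $p$ of $z$. A long enough proper
prefix of $z$ has a copy of $p$ beyond position $\beta$, hence lies in
$\beta\triangleright\cU$. So $\beta\triangleright\cU \in \mathcal T$.

It follows that $\mathcal L \subseteq \mathcal T$. The set $[W]$ from the
previous proof, with $U \eqdef \{a\}$, is not in $\mathcal T$.
\end{proof}

\section{Optimality}
\label{sec:opt}

Adding one open set to a Noetherian topology keeps it Noetherian. A
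meaningful optimality statement must therefore ask for some uniformity in
the alphabet.

\begin{definition}[Functorial family]
Let $\alpha$ be an ordinal. A \emph{functorial family} assigns a
Noetherian topology $\tau_X$ on $X^{<\alpha}$ to every second-countable
Noetherian space $X$, in such a way that:
\begin{enumerate}
\item every closed set is stable under deleting any set of positions from
a word;
\item for every continuous map $f \colon X \to Y$, the map
$w \mapsto f\circ w$ is continuous from $\tau_X$ to $\tau_Y$.
\end{enumerate}
\end{definition}

\begin{thm}
\label{thm:opt}
The pattern topologies form a functorial family. For every functorial
family and every second-countable Noetherian space $X$, the topology
$\tau_X$ is coarser than the pattern topology.
\end{thm}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main}. Item~(1) is clear,
and the inverse image of $[W]$ by $w \mapsto f \circ w$ is $[W']$, where
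$W'(i) \eqdef f^{-1}(W(i))$.

Let $D$ be closed in $\tau_X$, and let $w$ be in the closure of $D$ in the
pattern topology. We must show that $w\in D$. Each open subset of $X$ is a
finite union of basic open sets, so there are countably many of them. We
write the topology of $X$ as the union of a chain of finite sets
$S_0\subseteq S_1 \subseteq\cdots$. For each $n$, there is a word
$v_n \in D \cap \upc^{S_n} w$. By deleting positions, we may assume that
$|v_n|=|w|$ and that $w(i) \leq^{S_n} v_n(i)$ for every $i<|w|$.

Let $Z \eqdef \nat\times|w|$. For $m\in\nat$, we define
$f_m \colon Z \to X$ by
\[
f_m(n,i) \eqdef
\begin{cases} v_n(i) & \text{if } m<n,\\ w(i) & \text{if } m \geq n.
\end{cases}
\]
We give $Z$ the topology generated by the countable family $\mathcal B$ of
sets $f_m^{-1}(U)$, with $m\in\nat$ and $U$ open in $X$.

We claim that $Z$ is Noetherian. Otherwise there is a $\mathcal B$-bad
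sequence, with points $(n_k,i_k)$ and open sets $f_{m_k}^{-1}(U_k)$.
Passing to a subsequence, we may assume that $(n_k)$ is constant or
strictly increasing, and that one of the following two cases holds.

\emph{If $m_k<n_k$ for every $k$.} Then $v_{n_k}(i_k) \in U_k$ for every
$k$. Since $X$ is Noetherian, $v_{n_l}(i_l) \in U_k$ for some $k<l$. As
$m_k<n_l$, this says that $f_{m_k}(n_l,i_l) \in U_k$, contradicting
badness.

\emph{If $m_k \geq n_k$ for every $k$.} Then $w(i_k) \in U_k$ for every
$k$. When $(n_k)$ is strictly increasing, we pass to a further subsequence
so that $U_k \in S_{n_l}$ for all $k<l$. Since $X$ is Noetherian,
$w(i_l) \in U_k$ for some $k<l$. If $(n_k)$ is constant, then
$f_{m_k}(n_l,i_l)=w(i_l) \in U_k$. Otherwise $v_{n_l}(i_l)$ is in $U_k$ as
well, because $w(i_l) \leq^{S_{n_l}} v_{n_l}(i_l)$. Both possible values
of $f_{m_k}(n_l,i_l)$ are then in $U_k$. This contradicts badness again.

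Hence $\tau_Z$ is defined. Let $z_n \in Z^{<\alpha}$ be the word
$i \mapsto (n,i)$ of length $|w|$, and let
$\cU_m \eqdef \{z \in Z^{<\alpha} \mid f_m\circ z \notin D\}$. By
item~(2), $\cU_m$ is open in $\tau_Z$. For $m<n$ we have
$f_m \circ z_n=v_n$, so $z_n \notin \cU_m$. Also, $f_n\circ z_n=w$. If $w$
were outside $D$, then $(z_n,\cU_n)_{n \in \nat}$ would be a $\tau_Z$-bad
sequence, which is impossible since $\tau_Z$ is Noetherian.
\end{proof}

\begin{example}
\label{ex:nat}
Let $\alpha>\omega^2$, and let $X$ be $\nat$ with the Alexandroff topology
of its usual ordering. Consider
\[
w \eqdef (0\,1\,2\cdots)\,0, \qquad
w' \eqdef 0^\omega\,1^\omega\,2^\omega\cdots.
\]
An embedding of $w$ into $w'$ would send each finite position $n$ to
$\omega \cdot n$ or beyond, leaving no room for the last letter. So
$w \not\leq_* w'$. Given a finite set $S$ of open sets, some number $k$
lies in all its non-empty members, and then
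$w \leq^S_* k^\omega(k+1) \leq_* w'$. Thus $w$ is in the closure of $w'$
in the pattern topology, hence in every functorial family by
Theorem~\ref{thm:opt}. No functorial family has $\leq_*$ as specialization
preordering on $\nat^{<\alpha}$, although $\nat^{<\alpha}$ is wqo.
\end{example}

\section{The subword preordering}
\label{sec:spec}

We now give up functoriality, and fix a Noetherian space $X$ and an
ordinal $\alpha$. We say that $X^{<\alpha}$ has \emph{finite
decompositions} if and only if each of its elements is a finite
concatenation of indecomposable words.

For a word $u$, let $B(u)$ be the set of words that lie below some proper
prefix of $u$ under $\leq_*$. It is downwards-closed, and $u\leq_* v$
implies $B(u) \subseteq B(v)$. The first two lemmata use classical
arguments on indecomposable words, as in \cite{Pouzet}.

\begin{lemma}
\label{lemma:indec}
Let $u$ be an indecomposable word.
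\begin{enumerate}
\item If $u \leq_* p_1\cdots p_l$, then $u \leq_* p_j$ for some $j$.
\item If $p_n \in B(u)$ for every $n\in\nat$, then
$p_0p_1\cdots \leq_* u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We write $u$ as $u_1\cdots u_l$ with $u_j \leq_* p_j$. The last
non-empty $u_j$ is a suffix of $u$, so $u \leq_* u_j$.

(2) Let $p$ embed into the prefix of $u$ of length $s<|u|$, and let
$t<|u|$. There is an embedding $h$ of $u$ into itself whose values are all
at least $t$. Then $p$ embeds into the factor of $u$ on the interval
$[t,h(s))$, and $h(s)<|u|$. Iterating, we embed $p_0, p_1, \ldots$ into
consecutive intervals of $u$.
\end{proof}

\begin{lemma}
\label{lemma:B}
If $X^{<\alpha}$ has finite decompositions, then $B(u)$ is wqo for every
indecomposable $u \in X^{<\alpha}$. If also $\alpha>\omega$, then $X$ is
wqo.
\end{lemma}
\begin{proof}
Let $p_0,p_1,\ldots$ be indecomposable words whose concatenation is in
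$X^{<\alpha}$. That concatenation has an indecomposable suffix $q$. For
$m$ large enough,
$p_mp_{m+1}\cdots \leq_* q \leq_* p_{m+1}p_{m+2}\cdots$. The first letter
of $p_{m+1}$ on the left is sent into some $p_l$ on the right, so
$p_m \leq_* p_{m+1}\cdots p_l$. By Lemma~\ref{lemma:indec}~(1), the
sequence $(p_n)$ is not bad.

Applied to one-letter words, this proves the second claim. By
Lemma~\ref{lemma:indec}~(2), it also shows that the indecomposable
elements of $B(u)$ form a wqo. Every element of $B(u)$ is a finite
concatenation of those, so $B(u)$ is wqo by Higman's lemma.
\end{proof}

The next notion is modeled on self-convergent nets
\cite[Section~9.7]{GL:book}, with a change that makes it stable under
concatenation.

\begin{definition}[Recurrent]
A sequence $(a_n)_{n\in\nat}$ in $X^{<\alpha}$ is \emph{recurrent} if and
only if the following holds for every $m\in\nat$, every $y \in X^{<\alpha}$
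and every infinite $N \subseteq \nat$. If $(y_n)_{n \in N}$ are prefixes
of $y$ such that $a_n \leq_* y_n$ for every $n\in N$, then
$a_m \leq_* y_n$ for some $n\in N$.
\end{definition}

The conclusion then holds for all but finitely many $n\in N$, since
otherwise we could apply the definition to the set of exceptions.
Increasing sequences are recurrent, and so are subsequences of recurrent
sequences.

\begin{lemma}
\label{lemma:rec:cat}
If $(a_n)$ and $(b_n)$ are recurrent and each $a_nb_n$ is in
$X^{<\alpha}$, then $(a_nb_n)$ is recurrent.
\end{lemma}
\begin{proof}
Let $m$, $y$, $N$ and prefixes $y_n$ be given, with $a_nb_n \leq_* y_n$.
We write $y_n$ as $p_nq_n$, where $a_n \leq_* p_n$ and $b_n \leq_* q_n$.
Removing finitely many elements from $N$, we may assume that
$a_m \leq_* p_n$ for every $n \in N$. Let $p$ be the shortest of these
words $p_n$, and let us write $y=py'$ and $y_n=py'_n$. Each $y'_n$ is a
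prefix of $y'$ that has $q_n$ as a suffix, so $b_n \leq_* y'_n$. Hence
$b_m \leq_* y'_n$ for some $n\in N$, and $a_mb_m \leq_* py'_n=y_n$.
\end{proof}

\begin{lemma}
\label{lemma:rec}
Let $\omega<\alpha<\omega_1$, let $X^{<\alpha}$ have finite
decompositions, and let $u \in X^{<\alpha}$. Every sequence of words
$x_n \leq_* u$ has a recurrent subsequence.
\end{lemma}
\begin{proof}
This is clear if $u=\epsilon$. If $u=u_1\cdots u_k$, then each $x_n$
splits into $k$ factors, below $u_1, \ldots, u_k$ respectively. By
Lemma~\ref{lemma:rec:cat} and successive extractions, we may therefore
assume that $u$ is indecomposable. If infinitely many $x_n$ are empty, we
are done. Otherwise we may assume that $x_n=b_nc_n$ with $c_n$
indecomposable. Then $b_n \in B(u)$, so $(b_n)$ has an increasing
subsequence by Lemma~\ref{lemma:B}. By Lemma~\ref{lemma:rec:cat} again, it
remains to treat $(c_n)$.

By Ramsey's theorem, we may assume that $(c_n)$ is bad. Since $X$ is wqo,
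only finitely many $c_n$ have length $1$, and we discard them. An
indecomposable word with a last letter has length $1$, so every remaining
$|c_n|$ is a countable limit ordinal. For $N\subseteq\nat$ infinite, the
set $E_N \eqdef \bigcup_{n\in N} B(c_n)$ is a downwards-closed subset of
the wqo $B(u)$. We restrict the sequence to an $N$ for which $E_N$ is
minimal. After reindexing, $E_N=E_\nat$ for every infinite $N$.

We claim that $(c_n)$ is now recurrent. Let $m$, $y$, $N$ and $y_n$ be as
in the definition. We may take $y_n$ to be the shortest prefix of $y$
above $c_n$. Shrinking $N$, we may assume that the lengths $|y_n|$ are
strictly increasing or constant.

\emph{If they are strictly increasing.} We write the prefix of $y$ of
length $\sup_{n\in N}|y_n|$ as $pv$, with $v$ indecomposable. For $n\in N$
large enough, $y_n=pv_n$ where $v_n$ is a non-empty proper prefix of $v$.
By minimality of $y_n$, $c_n \not\leq_* p$, so $c_n \leq_* v_n$ by
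Lemma~\ref{lemma:indec}~(1). This yields an infinite bad sequence in
$B(v)$, contradicting Lemma~\ref{lemma:B}.

\emph{If they are constant.} We write the common value of the words $y_n$
as $v_1\cdots v_l$, with each $v_j$ indecomposable. By
Lemma~\ref{lemma:indec}~(1), some $v_j$ is above infinitely many $c_n$.
Then $B(c_m) \subseteq E_\nat \subseteq B(v_j)$. Since $|c_m|$ has
cofinality $\omega$, $c_m$ is a concatenation $p_0p_1\cdots$ of elements
of $B(c_m)$. By Lemma~\ref{lemma:indec}~(2), $c_m \leq_* v_j \leq_* y_n$.
\end{proof}

Let the \emph{full subword topology} be the topology generated by the
pattern topology and by the upper topology of $\leq_*$. It refines the
regular subword topology. Its open sets are upwards-closed under $\leq_*$,
and each set $\{w \mid w \leq_* w'\}$ is closed, so its specialization
preordering is $\leq_*$.

\begin{thm}
\label{thm:spec}
For every Noetherian space $X$ and every ordinal $\alpha$, the following
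are equivalent:
\begin{enumerate}
\item $\leq_*$ is the specialization preordering of some Noetherian
topology on $X^{<\alpha}$;
\item $\leq_*$ is well-founded on $X^{<\alpha}$;
\item $X^{<\alpha}$ has finite decompositions;
\item the full subword topology on $X^{<\alpha}$ is Noetherian.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (4) implies (1). The implications from (1) to (2) and from (2) to
(3) were observed in \cite[Section~11]{GHL}. For the first, a strictly
descending chain of points has strictly descending closures. For the
second, a minimal non-empty suffix of a word is indecomposable, and the
prefix that remains is shorter, so we conclude by induction on length.

Let us assume (3). By Theorem~\ref{thm:main}, it suffices to show that the
upper topology of $\leq_*$ is Noetherian. If $\alpha\leq\omega$, it is
coarser than the pattern topology, by Corollary~\ref{corl:pattern}~(3). If
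$\alpha\geq\omega_1$, then $X^{<\alpha}$ is wqo by Fact~\ref{fact:NW}~(2),
so even its Alexandroff topology is Noetherian.

Finally, let $\omega<\alpha<\omega_1$. If the upper topology is not
Noetherian, then Fact~\ref{fact:bad} gives us words $x_n$, $u_n$ such that
$x_n \not\leq_* u_n$, and $x_n \leq_* u_m$ for all $m<n$. The words $x_n$
with $n\geq 1$ are below $u_0$, so they have a recurrent subsequence by
Lemma~\ref{lemma:rec}. Let $x_m$ be its first term. All its later terms
are below $u_m$, so $x_m \leq_* u_m$ by recurrence, a contradiction.
\end{proof}

\section{The sobrification rank}
\label{sec:rsob}

In this section and the next, $X$ is a non-empty Noetherian space, and
\emph{all sets of words have the regular subword topology}. We work inside
$X^{<\omega^\kappa}$, where $\kappa$ exceeds all the exponents under
consideration. For $F$ closed in $X$, the topology induced on the closed
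set $F^{<\alpha}$ is the regular subword topology over the subspace $F$.

By an \emph{atom} we mean a set $C^?$ with $C$ irreducible closed in $X$,
or a set $F^{<\omega^\delta}$ or $F^{\leq\omega^\delta}$ with $F$
non-empty closed and $\delta\geq1$. A \emph{product} is a finite
concatenation of atoms, the empty one being $\{\epsilon\}$.

\begin{fact}
\label{fact:known}
Let $\beta\geq1$.
\begin{enumerate}
\item The irreducible closed subsets of $X^{<\omega^\beta}$ are the
products included in it. Those of $X^{\leq\omega^\beta}$ are the sets
$PG^{\leq\omega^\beta}$, where $P \subseteq X^{<\omega^\beta}$ is a
product and $G$ is closed in $X$, possibly empty
\cite[Theorem~9.3]{GHL}.
\item Concatenation is continuous on
$X^{<\omega^\beta}\times X^{<\omega^\beta}$ \cite[Lemma~5.1]{GHL}.
\item With $\sigma \eqdef \|X\|$, we have
$\rsob X^{<\omega}=\omega^{\sigma^\circ}$ and
$\|X^{<\omega}\|=\omega^{\omega^{(\sigma^-)^\circ}}$
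\cite[Section~12]{GLL}.
\end{enumerate}
\end{fact}

By (1), the closed sets are the finite unions of products, and the
concatenation of two closed sets is closed.

Henceforth $F$ is a non-empty closed subset of $X$. For $\beta\geq2$, the
\emph{predecessors} of $F^{<\omega^\beta}$ are the atoms
\[
G^{<\omega^\beta} \quad (G \text{ closed},\ \emptyset\neq G\subsetneq F),
\qquad
F^{\leq\omega^\delta} \quad (1\leq\delta<\beta).
\]
If a product is strictly included in $F^{<\omega^\beta}$, then so is each
of its atoms. Comparing letters and lengths, we see that each of those
atoms is included in a predecessor.

\begin{lemma}
\label{lemma:subadd}
For all products $P$ and $Q$, $\rsob PQ \leq \rsob P \oplus \rsob Q$.
\end{lemma}
\begin{proof}
By induction on $(P,Q)$. Let $R \subsetneq PQ$ be a product. By
Fact~\ref{fact:known}~(2), the set $\{(u,v) \in P\times Q \mid uv\in R\}$
is closed. It is therefore a finite union of sets $P_i\times Q_i$, where
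$P_i\subseteq P$ and $Q_i\subseteq Q$ are products. Then
$R=\bigcup_i P_iQ_i$, and by irreducibility $R=P_iQ_i$ for some $i$. We
have $(P_i,Q_i)\neq(P,Q)$, so
$\rsob R \leq \rsob P_i \oplus \rsob Q_i < \rsob P \oplus \rsob Q$.
\end{proof}

\begin{lemma}
\label{lemma:rsob:rec}
For $\beta\geq2$, $\rsob F^{<\omega^\beta}$ is the least power of $\omega$
that is strictly above $\rsob A$ for every predecessor $A$ of
$F^{<\omega^\beta}$.
\end{lemma}
\begin{proof}
Let $\mu$ be that power. By Lemma~\ref{lemma:subadd}, every product
strictly included in $F^{<\omega^\beta}$ has rank less than $\mu$. Hence
$\rsob F^{<\omega^\beta}\leq\mu$.

Conversely, let $A$ be a predecessor. If $A=F^{\leq\omega^\delta}$, let
$P\eqdef A$ and $z\eqdef x^{\omega^\delta}$, where $x\in F$. If
$A=G^{<\omega^\beta}$, let $P\eqdef A(\dc x)^?$ and $z\eqdef x$, where
$x\in F\diff G$. In both cases $z\in P$, and $z$ is not a proper prefix of
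any word of $P$. So if $zw=pq$ with $p\in P$, then $w$ is a suffix of $q$.
It follows that $zw\in PQ$ if and only if $w\in Q$, for every product $Q$.

The map $Q\mapsto PQ$ is therefore strictly monotonic, and
$\rsob PQ \geq \rsob P+\rsob Q$ by \eqref{eq:rank}. The $n$-fold
concatenation of $P$ is included in $F^{<\omega^\beta}$, and has rank at
least $(\rsob A)\cdot n$. Hence
$\rsob F^{<\omega^\beta} \geq (\rsob A)\cdot\omega$, which is a power of
$\omega$ strictly above $\rsob A$. The supremum of these powers over all
$A$ is again a power of $\omega$, hence is at least $\mu$.
\end{proof}

Given $\beta\geq1$ and a product $R\subseteq X^{\leq\omega^\beta}$, let
\[
R^\flat \eqdef R\cap X^{<\omega^\beta}, \qquad
R^\sharp \eqdef \{x \in X \mid x^{\omega^\beta}\in R\}.
\]
Both are monotonic in $R$. If $R=PG^{\leq\omega^\beta}$ as in
Fact~\ref{fact:known}~(1), then $R^\flat$ is the product
$PG^{<\omega^\beta}$, and $R^\sharp=G$. Since
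$G^{<\omega^\beta}G^{\leq\omega^\beta}=G^{\leq\omega^\beta}$, we obtain
\begin{equation}
\label{eq:split}
R=R^\flat\,(R^\sharp)^{\leq\omega^\beta}.
\end{equation}

\begin{lemma}
\label{lemma:rsob:succ}
For $\beta\geq1$, we have $\|F\|\leq\rsob F^{<\omega^\beta}$ and
$\rsob F^{\leq\omega^\beta}=\rsob F^{<\omega^\beta}+\|F\|$.
\end{lemma}
\begin{proof}
Let $\rho\eqdef\rsob F^{<\omega^\beta}$. The maps
$G\mapsto G^{<\omega^\beta}$ and
$G\mapsto F^{<\omega^\beta}G^{\leq\omega^\beta}$ are strictly monotonic
from $\Hoare F$ to products. By \eqref{eq:rank}, $\|F\|\leq\rho$ and
$\rho+\|F\|\leq\rsob F^{\leq\omega^\beta}$. By \eqref{eq:split}, the map
$R\mapsto\rsob R^\flat\oplus\|R^\sharp\|$ is strictly monotonic, so
$\rsob F^{\leq\omega^\beta}\leq\rho\oplus\|F\|$. Now $\rho$ is a power of
$\omega$, by Fact~\ref{fact:known}~(3) or Lemma~\ref{lemma:rsob:rec}.
Since $\|F\|\leq\rho$, the two bounds coincide.
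\end{proof}

\begin{thm}
\label{thm:rsob}
Let $X$ be a Noetherian space of stature $\sigma\geq1$, and let
$\beta\geq1$. Let $e(\sigma,\beta)$ be $\sigma^\circ+(\beta-1)$ if $\beta$
is finite, and $\sigma\boxplus\beta$ otherwise. In the regular subword
topology,
\[
\rsob X^{<\omega^\beta}=\omega^{e(\sigma,\beta)}, \qquad
\rsob X^{\leq\omega^\beta}=\omega^{e(\sigma,\beta)}+\sigma.
\]
\end{thm}
\begin{proof}
The second formula follows from the first by Lemma~\ref{lemma:rsob:succ}.
We prove the first by induction on $(\beta,\sigma)$. The case $\beta=1$ is
Fact~\ref{fact:known}~(3), so let $\beta\geq2$.

For $1\leq\delta<\beta$, Lemma~\ref{lemma:rsob:succ} and the induction
hypothesis place $\rsob X^{\leq\omega^\delta}$ between
$\omega^{e(\sigma,\delta)}$ and $\omega^{e(\sigma,\delta)}\cdot2$. The
statures of the non-empty proper closed subsets of $X$ are exactly the
ordinals $\sigma'$ with $1\leq\sigma'<\sigma$. By
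Lemma~\ref{lemma:rsob:rec}, $\rsob X^{<\omega^\beta}=\omega^r$, where $r$
is the least ordinal strictly above all $e(\sigma',\beta)$ and all
$e(\sigma,\delta)$.

If $\beta$ is finite, then $e(\sigma,\beta)$ is strictly above all of
them, and is the successor of $e(\sigma,\beta-1)$. So $r=e(\sigma,\beta)$.
If $\beta$ is infinite, we note that
$\sigma\boxplus\delta\leq e(\sigma,\delta)\leq\sigma\boxplus(\delta+1)$
for every finite $\delta \geq 1$. Thus $r$ is the least ordinal strictly
above all $\sigma'\boxplus\beta$ and all $\sigma\boxplus\delta$, namely
$\sigma\boxplus\beta$.
\end{proof}

\section{The stature}
\label{sec:stature}

Let $s(F,\beta)\eqdef\|F^{<\omega^\beta}\|$ for $\beta\geq1$. This is
infinite, since the closed sets $F^{<n}$, $n\in\nat$, are strictly
increasing. By \eqref{eq:stature} and Fact~\ref{fact:known}~(2),
$\|KL\|\leq\|K\|\otimes\|L\|$ for all closed sets of words $K$ and $L$.

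As in the case of finite words \cite{dJP,Schmidt,GLL}, our lower bounds
use separating letters. We will need the following cancellation property.

\begin{lemma}
\label{lemma:cancel}
Let $E$ be a closed set of words, $G$ be closed in $X$, and $x\notin G$.
If $ux\in E(\dc x)^?G^{\leq\gamma}$, then $u\in E$.
\end{lemma}
\begin{proof}
Let $ux=pcq$ with $p\in E$, $|c|\leq1$ and $q\in G^{\leq\gamma}$. Since
$x\notin G$, $q$ is empty. Hence $u$ is a prefix of $p$.
\end{proof}

Given $F$ and $\beta\geq1$, and a closed subset $\cG$ of $\Hoare F$, let
\[
K(\cG)\eqdef\bigcup_{G\in\cG}F^{<\omega^\beta}G^{\leq\omega^\beta}.
\]
Since $\cG$ is a finite union of sets $\Box G$, this is a finite union of
products. By irreducibility and \eqref{eq:split}, a product
$R\subseteq F^{\leq\omega^\beta}$ is included in $K(\cG)$ if and only if
$R^\sharp\in\cG$. In particular, $K(\Hoare F)=F^{\leq\omega^\beta}$.

\begin{lemma}
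\label{lemma:K}
Let $s\eqdef s(F,\beta)$, and let $\cG$ be closed in $\Hoare F$.
\begin{enumerate}
\item $\|\Hoare F\|\leq s$.
\item $\|K(\cG)\|\leq s\otimes\|\cG\|$.
\item If $\cG\neq\Hoare F$, then $\|K(\cG)\|\geq s\cdot\|\cG\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map $\cG\mapsto\bigcup_{G\in\cG}G^{<\omega^\beta}$ takes closed
sets to closed sets. It is strictly monotonic because each
$G^{<\omega^\beta}$ is irreducible.

(2) For $L$ closed in $K(\cG)$, let $\Phi(L)$ be the union of the sets
$R^\flat\times\Box R^\sharp$, over all products $R\subseteq L$. The
finitely many maximal such $R$ suffice, so $\Phi(L)$ is closed in
$F^{<\omega^\beta}\times\cG$. By \eqref{eq:split}, $L$ is the union of the
sets $\{u\}G^{\leq\omega^\beta}$ with $(u,G)\in\Phi(L)$. Hence $\Phi$ is
injective as well as monotonic, and we conclude by \eqref{eq:stature}.

(3) Let $\cG'\subsetneq\cG$ be closed, and let $G\in\cG\diff\cG'$. Since
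$\cG\neq\Hoare F$, there is a point $x\in F\diff G$. For $E$ closed in
$F^{<\omega^\beta}$, let
\[
\Psi(E)\eqdef K(\cG')\cup E(\dc x)^?G^{\leq\omega^\beta}.
\]
This is a closed subset of $K(\cG)$, and $\Psi(\emptyset)=K(\cG')$.

Let us assume that $\Psi(E)\subseteq\Psi(E')$, and let $P\subseteq E$ be a
product. The product $R\eqdef P(\dc x)^?G^{\leq\omega^\beta}$ is not
included in $K(\cG')$, since $R^\sharp=G$. Being irreducible, it is
included in $E'(\dc x)^?G^{\leq\omega^\beta}$, so $P\subseteq E'$ by
Lemma~\ref{lemma:cancel}. Therefore $E\subseteq E'$, and $\Psi$ is
strictly monotonic.

By \eqref{eq:rank}, $\|K(\cG)\|\geq\|K(\cG')\|+s$. By induction on $\cG$,
the latter is at least $s\cdot(\|\cG'\|+1)$. We conclude by taking the
supremum over $\cG'$.
\end{proof}

\begin{lemma}
\label{lemma:stature:rec}
Let $\|F\|\geq2$ and $\beta\geq2$. Then $s(F,\beta)$ is the least ordinal
of the form $\omega^{\omega^d}$ that is strictly above $s(G,\beta)$ for
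every non-empty closed $G\subsetneq F$, and strictly above $s(F,\delta)$
whenever $1\leq\delta<\beta$.
\end{lemma}
\begin{proof}
Let $\mu$ be that ordinal. By Lemma~\ref{lemma:K}~(1) and~(2),
$\|F^{\leq\omega^\delta}\|\leq s(F,\delta)\otimes s(F,\delta)$. So all
predecessors of $F^{<\omega^\beta}$ have stature less than $\mu$. That
property is preserved by closed subsets, finite concatenations and finite
unions, so it holds of every proper closed subset of $F^{<\omega^\beta}$.
Hence $s(F,\beta)\leq\mu$.

Conversely, let $L$ be one of the sets $G^{<\omega^\beta}$ or
$F^{<\omega^\delta}$, with $G$ and $\delta$ as in the statement. We claim
that there are a word $z\in F^{<\omega^\beta}$ and a product $Z\ni z$ such
that, for all $u_1,\ldots,u_n\in L$ and all closed
$E_1,\ldots,E_n\subseteq L$,
\begin{equation}
\label{eq:sep}
u_1z\cdots u_nz\in E_1Z\cdots E_nZ
\iff u_1\in E_1,\ \ldots,\ u_n\in E_n.
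\end{equation}
Only the implication from left to right needs an argument.

\emph{If $L=G^{<\omega^\beta}$.} Let $x\in F\diff G$, $z\eqdef x$ and
$Z\eqdef(\dc x)^?$. The word $u_1z\cdots u_nz$ has exactly $n$ positions
with a letter outside $G$. Each of the $n$ factors $Z$ must take one of
them, and this forces $u_i\in E_i$.

\emph{If $L=F^{<\omega^\delta}$.} Since $\|F\|\geq2$, there is a non-empty
closed set $G\subsetneq F$. Let $y\in G$, $x\in F\diff G$,
$z\eqdef xy^{\omega^\delta}$ and $Z\eqdef(\dc x)^?G^{\leq\omega^\delta}$.
Each $u_iz$ has length $\omega^\delta$, and each word of $E_iZ$ has length
at most $\omega^\delta$. A sum of $n$ ordinals, each at most
$\omega^\delta$, equals $\omega^\delta\cdot n$ only if they all equal
$\omega^\delta$. Hence $u_iz\in E_iZ$ for every $i$. The prefix $u_ix$ is
then in $E_iZ$ too, and $u_i\in E_i$ by Lemma~\ref{lemma:cancel}.

Let $g$ map each $n$-tuple $(u_1,\ldots,u_n)$ of elements of $L$ to the
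word $u_1z\cdots u_nz\in F^{<\omega^\beta}$. Every closed subset $D$ of
$L\times\cdots\times L$ is a finite union of sets
$E_1\times\cdots\times E_n$ with each $E_i$ closed. By \eqref{eq:sep}, $D$
is the inverse image by $g$ of a closed set, so $D=g^{-1}(cl(g[D]))$. The
map $D\mapsto cl(g[D])$ is therefore strictly monotonic. By
\eqref{eq:stature},
$s(F,\beta)\geq\|L\|\otimes\cdots\otimes\|L\|\geq\|L\|^n$.

Since $n$ is arbitrary, $s(F,\beta)\geq\|L\|^\omega$. As $\|L\|$ is
infinite, $\|L\|^\omega$ is of the form $\omega^{\omega^d}$ and is
strictly above $\|L\|$. The supremum of these ordinals over all $L$ has
the same form, hence is at least $\mu$.
\end{proof}

\begin{thm}
\label{thm:stature}
Let $X$ be a Noetherian space of stature $\sigma\geq1$, and let
$\beta\geq1$. In the regular subword topology, the stature of
$X^{<\omega^\beta}$ is
\[
s=\begin{cases}
\omega^\beta & \text{if } \sigma=1,\\
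\omega^{\omega^{(\sigma^-\boxplus\beta)^\circ}} & \text{if } \sigma\geq2,
\end{cases}
\]
and
\[
\|X^{\leq\omega^\beta}\|=\begin{cases}
s\cdot h+1 & \text{if } \|\Hoare X\|=h+1,\\
s\cdot\|\Hoare X\| & \text{if $\|\Hoare X\|$ is a limit ordinal}.
\end{cases}
\]
\end{thm}
\begin{proof}
If $\sigma=1$, then all letters are equivalent, and $\leq_*$ compares
lengths. The closed subsets of $X^{<\omega^\beta}$ are the sets
$X^{<\gamma}$ with $\gamma\leq\omega^\beta$, so its stature is
$\omega^\beta$.

For $\sigma\geq2$ we use induction on $(\beta,\sigma)$. Let
$\theta\eqdef\sigma^-$. The case $\beta=1$ is Fact~\ref{fact:known}~(3),
since $\theta\boxplus1=\theta$. Let $\beta\geq2$, and let $M$ consist of
the ordinals $\theta'\boxplus\beta$ with $1\leq\theta'<\theta$ and
$\theta\boxplus\delta$ with $1\leq\delta<\beta$. The least ordinal
strictly above $M$ is $\mu\eqdef\theta\boxplus\beta$. By
Lemma~\ref{lemma:stature:rec} and the induction hypothesis,
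$s(X,\beta)=\omega^{\omega^d}$, where $d$ is least such that
\[
\omega^d>\beta \quad\text{and}\quad
d>\xi^\circ \text{ for every } \xi\in M.
\]
The first condition comes from the closed subsets of stature $1$.

The ordinal $\mu^\circ$ satisfies both conditions, since
$\beta\leq\mu<\omega^{\mu^\circ}$ and $\xi \mapsto \xi^\circ$ is strictly
monotonic. So $\mu\leq d\leq\mu^\circ$. It remains to show that $d>\mu$
when $\mu=\zeta+n$ with $\zeta$ critical and $n\in\nat$. If $n\geq1$, then
$\xi\eqdef\zeta+(n-1)$ is in $M$, and $d>\xi^\circ=\mu$. If $n=0$, then
$\theta^-\oplus\beta^-=\zeta$ is a power of $\omega$, so one of the two
summands is zero. Since $\beta\geq2$, this gives $\beta=\zeta$. Then
$\omega^d>\zeta=\omega^\zeta$, so $d>\mu$.

We turn to $X^{\leq\omega^\beta}$, and take $F\eqdef X$ in the definition
of $K(\cG)$. By \eqref{eq:split}, the only product
$R\subseteq X^{\leq\omega^\beta}$ with $R^\sharp=X$ is
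$X^{\leq\omega^\beta}$ itself. Hence the sets $K(\cG)$ with
$\cG\neq\Hoare X$ are proper closed subsets, and every proper closed
subset is included in one of them.

We claim that $s\otimes h=s\cdot h$ for every $h<\|\Hoare X\|$. If
$\sigma=1$, then $h\leq1$ and this is clear. Otherwise
$h<s=\omega^{\omega^d}$, by Lemma~\ref{lemma:K}~(1). Each exponent $\xi$
in the Cantor normal form of $h$ is then less than $\omega^d$, so
$\omega^d\oplus\xi=\omega^d+\xi$, and the claim follows. By
Lemma~\ref{lemma:K}~(2) and~(3), $\|K(\cG)\|=s\cdot\|\cG\|$ for every
$\cG\neq\Hoare X$. Therefore
$\|X^{\leq\omega^\beta}\|=\sup_{h<\|\Hoare X\|}(s\cdot h+1)$, which is the
stated value.
\end{proof}

The ordinals $\alpha$ in \cite[Proposition~9.4]{GHL} are those of the form
$\omega^\beta$ or $\omega^\beta+1$. Theorems~\ref{thm:rsob}
and~\ref{thm:stature} cover them all, apart from the trivial case
$\beta=0$: $X^{<1}$ is a point, and $X^{<2}$ is $X$ with a new least
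element.

\begin{example}
Let $X$ be a two-element poset, and $1\leq n<\omega$. Then
$X^{<\omega^n}$ has reduced sobrification rank $\omega^{n+1}$ and stature
$\omega^{\omega^n}$. The upper bounds of \cite{GHL} are $\omega^{2n}$ and
$\omega^{\omega^{2n}}$. The stature of $X^{\leq\omega^n}$ is
$\omega^{\omega^n}\cdot2+1$ if $X$ is a chain, and
$\omega^{\omega^n}\cdot3+1$ if $X$ is an antichain, so it is not a
function of $\|X\|$ and $n$. For $n=1$, these two values are the maximal
order types found by Schmidt \cite{Schmidt}; see
\cite[Section~2]{Altman}.
\end{example}

\section{Conclusion and open problems}

The pattern topology extends Nash-Williams' theorem to arbitrary words
over arbitrary Noetherian spaces, and no functorial family refines it.
Without functoriality, well-foundedness is the only obstacle to realizing
$\leq_*$ as a specialization preordering. For the regular subword
topology, the upper bounds of \cite{GHL} are replaced by exact values.

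Two problems remain. First, Theorem~\ref{thm:opt} assumes a
second-countable alphabet. What is the finest functorial Noetherian
topology when all Noetherian alphabets are allowed?

Second, we have not computed the stature of the pattern topology. For a
finite alphabet, it is the maximal order type of $\leq_*$. Altman
\cite{Altman} bounds the latter for $\alpha<\omega^\omega$, and Chopra and
Pakhomov \cite{CP} determine it for $\alpha=\omega^\omega$. Do their
results extend to Noetherian alphabets, with statures in place of maximal
order types?

\begin{thebibliography}{99}

\bibitem{Altman}
H.~Altman.
Bounding finite-image sequences of length $\omega^k$.
arXiv:2409.03199.

\bibitem{CP}
A.~D. Chopra and F.~Pakhomov.
Well-quasi-orders on finite trees and transfinite sequences.
\emph{Bull. Symb. Log.}, 2026. arXiv:2602.09830.

\bibitem{dJP}
D.~H.~J. de~Jongh and R.~Parikh.
Well-partial orderings and hierarchies.
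\emph{Indag. Math.}, 39:195--207, 1977.

\bibitem{GL:book}
J.~Goubault-Larrecq.
\emph{Non-Hausdorff Topology and Domain Theory}.
Cambridge University Press, 2013.

\bibitem{GL:I}
J.~Goubault-Larrecq.
Infinitary Noetherian constructions I. Infinite words.
\emph{Colloq. Math.}, 168, 2022. arXiv:1910.10054.

\bibitem{GHL}
J.~Goubault-Larrecq, S.~Halfon, and A.~Lopez.
Infinitary Noetherian constructions II. Transfinite words and the regular
subword topology. arXiv:2202.05047, 2022.

\bibitem{GLL}
J.~Goubault-Larrecq and B.~Laboureix.
Statures and sobrification ranks of Noetherian spaces.
\emph{Houston J. Math.}, 49, 2023. arXiv:2112.06828.

\bibitem{Lopez}
A.~Lopez.
Fixed points and Noetherian topologies.
In \emph{Proc. FoSSaCS 2023}. Springer, 2023. arXiv:2207.07614.

\bibitem{NW65}
C.~St.~J.~A. Nash-Williams.
On well-quasi-ordering transfinite sequences.
\emph{Proc. Cambridge Philos. Soc.}, 61:33--39, 1965.

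\bibitem{NW68}
C.~St.~J.~A. Nash-Williams.
On better-quasi-ordering transfinite sequences.
\emph{Proc. Cambridge Philos. Soc.}, 64:273--290, 1968.

\bibitem{Pouzet}
M.~Pouzet.
Sur les pr\'emeilleurordres.
\emph{Ann. Inst. Fourier}, 22(2):1--19, 1972.

\bibitem{Rado}
R.~Rado.
Partial well-ordering of sets of vectors.
\emph{Mathematika}, 1:89--95, 1954.

\bibitem{Schmidt}
D.~Schmidt.
\emph{Well-Partial Orderings and Their Maximal Order Types}.
Habilitationsschrift, Universit\"at Heidelberg, 1979.

\end{thebibliography}

\end{document}
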